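# A non-perturbative fluctuation-dissipation relation in tangent space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the tangent dynamics of a damped Hamiltonian system with $N$ degrees of freedom whose Hessian is an arbitrary function of time plus white noise of arbitrary strength and covariance. We prove that at every time the logarithmic separation of nearby trajectories has sub-Gaussian fluctuations, with variance at most $4N$ times its isotropic mean, the latter measured from the uniform contraction due to damping. A response coefficient bounds the variance from below. It follows that the largest Lyapunov exponent $\lambda$ and the growth rate $\Lambda(2)$ of the mean square separation obey $2\lambda\le\Lambda(2)\le(8N+2)\lambda+4N\gamma$, where $\gamma$ is the damping constant. A kicked chain shows that the order $N$ is optimal. The results extend to volumes of any dimension.

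## I. Introduction

In a chaotic system the logarithm of the distance between two nearby trajectories behaves much like the position of a Brownian particle. Its drift is the Lyapunov exponent, and it diffuses because the stability matrix fluctuates. Since both effects have the same source, one expects a relation between them.

Bag and Ray [1] proposed such a relation for a dissipative system with $N$ degrees of freedom. From van Kampen's expansion [2] they obtained a Fokker-Planck equation in tangent space. They then connected its coefficients through the cumulants of the stretching parameter $\ln[d(t)/d_0]$ of Casartelli *et al.* [3]. Their derivation assumes weak noise and freezes diffusion coefficients that are quadratic in the separation. It also uses a stationary Gaussian that depends on only one linear combination of the $2N$ variables and is therefore not normalizable. All the cumulants enter the final formula as independent inputs.

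Much more is known for one degree of freedom. At weak noise the variance of the stretching equals its mean, which is the single parameter scaling of localization theory [4]. At other noise strengths the equality fails, and the variance and the moment exponents have been computed in detail [5]. For several degrees of freedom, exact spectra are known for special noise ensembles [6]. Otherwise one usually calculates the mean square separation, which obeys a closed equation, and takes $\Lambda(2)/2$ as an estimate of $\lambda$ [7]. General theory gives $\lambda\le\Lambda(2)/2$ [8], which does not control the error of this estimate.

Rigorous lower bounds on $\lambda$ come from the entropy formulas of Furstenberg and Baxendale [9] and from the Fisher information identity of Bedrossian, Blumenthal and Punshon-Smith [10]. Liu, Liu and Zhang [11] recently made such bounds explicit for volume-preserving flows. Their drift-independent bound assumes that the noise fields alone generate all directions, which is not true of a noisy Hessian. For fluctuations, uncertainty and response inequalities give lower bounds [12], while the upper bounds of Ref. [13] involve a spectral gap. In the present problem no gap is available uniformly in the parameters.

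Our purpose is to prove a relation that requires no weak noise, stationarity or nondegeneracy, and whose constants depend only on $N$. We show that the first cumulant of the stretching controls its entire generating function. As a result $\lambda+\gamma/2$ is fixed by the mean square separation to within a factor $4N+1$. We know of no earlier bound of either kind for general $N$.

Two ingredients are borrowed. One is the entropy balance of Refs. [9,10], which we use at finite time. The other is the representation of the fluctuations by the logarithmic potential of the transposed process, used by Benoist and Quint [14]. The new step is a pointwise bound on the gradient of this potential by the Fisher information. The broader idea that fluctuations force exponential behaviour also appears in Schenker's work on band matrices [15].

Section II sets up the Fokker-Planck equation, and Sec. III treats the distribution of tangent directions. The relation is derived in Sec. IV. Section V gives examples and tests the constants, and Sec. VI concludes. A one-dimensional inequality is proved in Appendix A.

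## II. The Fokker-Planck equation in tangent space

Take $H=\sum_{i=1}^N p_i^2/2+V(q,t)$ with damping force $-\gamma p$. The separation $X=(x,y)=(\Delta q,\Delta p)$ obeys $\dot x=y$, $\dot y=M(t)x-\gamma y$, where $M=-\nabla^2V$ is evaluated on the trajectory. We write $M=M_0(t)+M_1(t)$, with $M_0$ any continuous matrix function and $M_1$ white noise:

$$
dx=y\,dt,\qquad dy=[M_0(t)x-\gamma y]\,dt+\sum_\alpha B_\alpha x\,dW_\alpha . \tag{1}
$$

The $W_\alpha$ are finitely many independent Wiener processes, and the $B_\alpha$ are arbitrary real $N\times N$ matrices. Averages over the noise are denoted by $\langle\cdots\rangle$. The Fokker-Planck equation is

$$
\frac{\partial P}{\partial t}=-\nabla\cdot(J_0XP)+\sum_{i,j}{\cal D}_{ij}(x)\frac{\partial^2P}{\partial y_i\partial y_j},
\qquad {\cal D}_{ij}=\frac12\sum_\alpha(B_\alpha x)_i(B_\alpha x)_j , \tag{2}
$$

where we use the block matrices

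$$
J_0=\begin{pmatrix}0&1\\ M_0(t)&-\gamma\end{pmatrix},\qquad
Y_\alpha=\begin{pmatrix}0&0\\ B_\alpha&0\end{pmatrix}.
$$

This is the Markovian form of the equation of Ref. [1], with the dependence of ${\cal D}_{ij}$ on $x$ retained.

Let $\Phi(t,s)$ be the propagator of Eq. (1). Put $n=2N$ and $G(t,s)=e^{\gamma(t-s)/2}\Phi(t,s)$. Then

$$
dG=A(t)G\,dt+\sum_\alpha Y_\alpha G\,dW_\alpha,\qquad A=J_0+\gamma/2, \tag{3}
$$

and

$$
\operatorname{tr}A=0,\qquad Y_\alpha^2=0 . \tag{4}
$$

By (4) the Itô and Stratonovich readings of (3) agree, and $\det G=1$. **Only (3) and (4) are used below.** We may therefore allow $A$ to be piecewise continuous and the $Y_\alpha$ to be piecewise constant in time.

Three remarks explain the scope of the model.

First, Eq. (1) describes fast deterministic chaos. Let $W(t)=\int_0^tM_1\,ds$. In the variables $x$ and $\tilde y=y-Wx$ the tangent equation reads

$$
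\dot x=\tilde y+Wx,\qquad \dot{\tilde y}=M_0x-(\gamma+W)(\tilde y+Wx).
$$

The propagator is thus a continuous functional of the path $W$. Whenever a chaotic $M_1$ obeys an invariance principle (see Ref. [16] for examples), the finite-time propagator converges in law to that of Eq. (1).

Second, Eq. (1) is exact for a nonlinear system in a random potential. Add to $V$ a centred Gaussian field $U$ with covariance $C(q-q')\delta(t-t')$, where $C$ is smooth and even. Along a trajectory the time integrals of $\nabla U$ and $\nabla^2U$ are Brownian motions. They are independent, because the third derivatives of $C$ vanish at the origin, and only the first drives the trajectory. Conditionally on the trajectory, Eq. (1) holds with $M_0=-\nabla^2V(q(t),t)$.

Third, Gaussian kicks are included. For a standard Gaussian $g$, the map $y\to y+(K+gB)x$ is the unit-time propagator of (3) when $A$ and $Y$ have lower left blocks $K$ and $B$ and no other entries.

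## III. The distribution of directions and the calculation of averages

We treat lengths and volumes together. Fix $1\le k<n$ and let $\xi=v_1\wedge\dots\wedge v_k$ be a $k$-volume element, with norm $|\xi|$ and the usual scalar product. A matrix acts on each factor. We write $\int d\xi$ for the rotation-invariant average over unit elements. For $k=1$, $\xi$ is a vector and the average is over the unit sphere.

Define the stretching and its isotropic mean by

$$
\sigma_t(\xi)=\ln|G(t,0)\xi|\quad(|\xi|=1),\qquad
\bar\sigma_t=\int\langle\sigma_t(\xi)\rangle\,d\xi . \tag{5}
$$

For $k=1$ we have $\sigma_t=\ln[d(t)/d_0]+\gamma t/2$.

A function $F$ has *degree* $j$ if $F(c\xi)=c^jF(\xi)$ for $c>0$. For a matrix $Y$ put

$$
\partial_YF(\xi)=\frac{d}{dx}F(e^{xY}\xi)\Big|_{x=0}.
$$

This operation preserves the degree. The generator of (3) is ${\cal L}=\partial_A+\frac12\sum_\alpha\partial_{Y_\alpha}^2$.

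If $\det g=1$, the map $\xi\to g\xi/|g\xi|$ has Jacobian $|g\xi|^{-n}$. Indeed, the tangent space at a $k$-plane $E$ consists of the linear maps $E\to\mathbb R^n/E$. The matrix $g$ multiplies volumes in $E$ by $|g\xi|$ and volumes in the quotient by $|g\xi|^{-1}$, so the Jacobian is $|g\xi|^{-(n-k)}|g\xi|^{-k}$. Hence, for $F$ of degree $-n$,

$$
\int F(g\xi)\,d\xi=\int F(\xi)\,d\xi,\qquad
\int\partial_YF\,d\xi=0\quad(\operatorname{tr}Y=0). \tag{6}
$$

The second identity is the derivative of the first, and it allows integration by parts.

Let the initial direction be uniformly distributed. By (6) the direction at time $s$ has the density

$$
p_s(\xi)=\big\langle|G(s,0)^{-1}\xi|^{-n}\big\rangle ,
$$

which is of degree $-n$. Since $G$ and $G^{-1}$ have moments of all orders, $p_s$ is smooth and strictly positive, with bounds uniform on finite time intervals. No hypoellipticity is needed. The density satisfies $\partial_sp_s=(-\partial_A+\frac12\sum_\alpha\partial_{Y_\alpha}^2)p_s$.

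Introduce its entropy and Fisher informations,

$$
S(s)=\int p_s\ln p_s\,d\xi\ge0,\qquad
I_\alpha(s)=\int\frac{(\partial_{Y_\alpha}p_s)^2}{p_s}\,d\xi .
$$

On unit elements $\ln p_s$ coincides with $\ln p_s+n\ln|\xi|$, which has degree zero. Integration by parts therefore gives

$$
\frac{dS}{ds}=\int p_s\,{\cal L}\ln p_s\,d\xi+n\int p_s\,{\cal L}\ln|\xi|\,d\xi .
$$

By Itô's formula the last integral is $d\bar\sigma_s/ds$. Also

$$
p\,{\cal L}\ln p=\partial_Ap+\frac12\sum_\alpha\left[\partial_{Y_\alpha}^2p-\frac{(\partial_{Y_\alpha}p)^2}{p}\right],
$$

and by (6) only the last term survives integration. Since $S(0)=0$, we obtain

$$
\sum_\alpha\int_0^tI_\alpha(s)\,ds=2n\bar\sigma_t-2S(t)\le4N\bar\sigma_t . \tag{7}
$$

This is the finite-time form of the identity of Ref. [10]. In particular $\bar\sigma_t\ge0$.

We also need the transposed process. For fixed $t$, the matrix $G(t,t-\tau)^T$ solves an equation of the form (3) in $\tau$. Its coefficients are $A^T$ and $Y_\alpha^T$ at time $t-\tau$, and its noise is $W_\alpha(t)-W_\alpha(t-\tau)$. This is the standard backward equation for a linear stochastic flow [17], and conditions (4) again hold.

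Let $p_s^*$ be the density of the direction of $G(t,s)^T\eta$ for uniform $\eta$, extended to degree $-n$, and put

$$
I_\alpha^*(s)=\int\frac{(\partial_{Y_\alpha^T}p_s^*)^2}{p_s^*}\,d\eta .
$$

A matrix and its transpose have the same singular values, and hence the same isotropic mean stretching. Equation (7) for the transposed process thus reads

$$
\sum_\alpha\int_0^tI^*_\alpha(s)\,ds\le4N\bar\sigma_t . \tag{8}
$$

## IV. Connection between drift and diffusion; the fluctuation-dissipation relation

### A. The effect of a single fluctuation

Keep $t$ fixed and define the expected future stretching

$$
u_s(\xi)=\langle\ln|G(t,s)\xi|\rangle .
$$

It is smooth in $\xi$ and solves $\partial_su_s+{\cal L}u_s=0$. Itô's formula gives

$$
\sigma_t(\xi)-\langle\sigma_t(\xi)\rangle
=\sum_\alpha\int_0^t(\partial_{Y_\alpha}u_s)\big(G(s,0)\xi\big)\,dW_\alpha(s). \tag{9}
$$

We shall bound the integrand uniformly in $\xi$.

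By rotation invariance,

$$
\int\ln|\eta\cdot\zeta|\,d\eta=\ln|\zeta|-c \tag{10}
$$

for every volume element $\zeta$, with a constant $c$ depending only on $n$ and $k$. It is finite because the logarithm of a nonzero analytic function on a compact connected manifold is integrable.

Let $Y=Y_\alpha\ne0$ and $T_x=e^{xY^T}=1+xY^T$. Apply (10) to $\zeta=G(t,s)e^{yY}\xi$ and to $\zeta=G(t,s)\xi$, where $y$ is now a real parameter. Subtracting and averaging over the noise, we find

$$
u_s(e^{yY}\xi)-u_s(\xi)=\int p_s^*(\eta)\,\ln\frac{|T_y\eta\cdot\xi|}{|\eta\cdot\xi|}\,d\eta . \tag{11}
$$

We decompose this integral along the orbits of $T_x$. The vector $T_x\eta$ is a polynomial in $x$ that never vanishes. It is constant only for $\eta$ in a proper algebraic subset, which has measure zero. For all other $\eta$ define

$$
\theta(\eta)=|\eta|^{-2}\Big/\int_{-\infty}^\infty|T_x\eta|^{-2}dx .
$$

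This function has degree zero and satisfies $\int\theta(T_{-x}\eta)\,dx=1$. Insert this identity into the integral of an integrable function $F$ of degree $-n$, and use (6) with $g=T_x$. The result is

$$
\int F(\eta)\,d\eta=\int d\eta\,\theta(\eta)\int_{-\infty}^\infty F(T_x\eta)\,dx . \tag{12}
$$

Now put

$$
f_\eta(x)=p_s^*(T_x\eta),\qquad Z_\eta=\int f_\eta\,dx,\qquad {\cal I}_\eta=\int\frac{f_\eta'^{\,2}}{f_\eta}\,dx .
$$

By (12),

$$
\int\theta Z_\eta\,d\eta=1,\qquad\int\theta\,{\cal I}_\eta\,d\eta=I^*_\alpha(s). \tag{13}
$$

The polynomial $Q_\eta(x)=T_x\eta\cdot\xi$ is nonzero for almost every $\eta$. Its coefficient of $x^j$ is built from wedge products containing $j$ vectors in the range of $Y^T$. Its degree is therefore at most

$$
r=\min\{k,\ \max_\alpha\operatorname{rank}Y_\alpha\}. \tag{14}
$$

Thus $r\le1$ for $k=1$, whatever the noise. For independent noises on sites or bonds, the $B_\alpha$ have rank one and $r=1$ for every $k$.

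By (12), the right side of (11) equals

$$
\int d\eta\,\theta(\eta)\int f_\eta(x)\ln\frac{|Q_\eta(x+y)|}{|Q_\eta(x)|}\,dx .
$$

In Appendix A we prove that for every complex $a$ and real $y$,

$$
\left|\int f_\eta(x)\ln\frac{|x+y-a|}{|x-a|}\,dx\right|\le|y|\sqrt{Z_\eta\,{\cal I}_\eta}. \tag{15}
$$

Apply (15) to each root of $Q_\eta$, and then use the Cauchy-Schwarz inequality with (13). This bounds (11) in absolute value by $r|y|\sqrt{I_\alpha^*(s)}$. Letting $y\to0$ gives

$$
|\partial_{Y_\alpha}u_s(\xi)|^2\le r^2I^*_\alpha(s)\qquad\text{for every }\xi. \tag{16}
$$

### B. The relation at finite time

By (8) and (16), the quadratic variation of the martingale (9) is at most $4Nr^2\bar\sigma_t$ on every realization of the noise. The Itô isometry and the exponential martingale then give, **for every initial $\xi$, every $t$ and every real $q$,**

$$
\boxed{\ \operatorname{Var}\sigma_t(\xi)\le4Nr^2\,\bar\sigma_t,\qquad
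\ln\Big\langle e^{q[\sigma_t(\xi)-\langle\sigma_t(\xi)\rangle]}\Big\rangle\le2Nr^2q^2\,\bar\sigma_t .\ } \tag{17}
$$

Equation (17) is our main result. Neither the noise strength nor the size of $M_0$ appears in it. By Markov's inequality, a deviation of $\sigma_t$ from its mean by more than $b$ has probability at most $2\exp[-b^2/(8Nr^2\bar\sigma_t)]$.

To compare with Ref. [1], take $k=1$. Let $A_j$ be the $j$th cumulant of $2\ln[d(t)/d_0]$ divided by $j!$, for a given initial direction. As in Ref. [1], $\sum_jA_j$ stands for $\ln\langle d^2/d_0^2\rangle$. Then (17) and Jensen's inequality give

$$
A_2\le8N\bar\sigma_t,\qquad 0\le\sum_{j\ge2}A_j\le8N\bar\sigma_t . \tag{18}
$$

The higher cumulants, which are free inputs in Ref. [1], are thus bounded in their total effect by the mean stretching.

A lower bound follows from the Cauchy-Schwarz argument familiar from uncertainty relations [12]. Replace each $Y_\alpha$ by $\sqrt D\,Y_\alpha$, and define at $D=1$

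$$
\chi_t=\frac{\partial\bar\sigma_t}{\partial\ln D},\qquad V_t=\int\operatorname{Var}\sigma_t(\xi)\,d\xi .
$$

Itô's formula for $u_s$ along the process of intensity $D$ gives

$$
\bar\sigma_t(D)-\bar\sigma_t(1)=\frac{D-1}{2}\sum_\alpha\int_0^tds\int p_s^{(D)}\,\partial_{Y_\alpha}^2u_s\,d\xi .
$$

Divide by $D-1$, let $D\to1$ and integrate by parts. Together with the Itô isometry for (9), this yields

$$
\chi_t=-\frac12\sum_\alpha\int_0^tds\int\partial_{Y_\alpha}p_s\;\partial_{Y_\alpha}u_s\,d\xi,\qquad
V_t=\sum_\alpha\int_0^tds\int p_s(\partial_{Y_\alpha}u_s)^2\,d\xi .
$$

The Cauchy-Schwarz inequality and (7) give $\chi_t^2\le N\bar\sigma_tV_t$. For $\bar\sigma_t>0$ we have therefore proved the two-sided relation

$$
\boxed{\ \frac{\chi_t^2}{N\bar\sigma_t}\le V_t\le4Nr^2\,\bar\sigma_t .\ } \tag{19}
$$

### C. The long time limit

Let $\|\Phi\|_k$ be the product of the $k$ largest singular values of $\Phi(t,0)$, and define

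$$
\lambda^{(k)}=\limsup_{t\to\infty}\frac1t\langle\ln\|\Phi\|_k\rangle,\qquad
\Lambda^{(k)}(q)=\limsup_{t\to\infty}\frac1t\ln\langle\|\Phi\|_k^q\rangle .
$$

We assume $\lambda^{(k)}$ is finite. For constant, periodic or integrable stationary ergodic coefficients, it is the sum of the $k$ largest Lyapunov exponents, by the subadditive ergodic theorem. We omit the superscript when $k=1$.

If $\xi_0$ is the most expanded unit element, then $|G\xi|\ge\|G\|_k\,|\xi\cdot\xi_0|$. Equation (10) therefore gives

$$
\bar\sigma_t\le\langle\ln\|G\|_k\rangle\le\bar\sigma_t+c .
$$

Hence $\limsup\bar\sigma_t/t=\lambda^{(k)}+k\gamma/2$, and $\langle\sigma_t(\xi)\rangle\le\bar\sigma_t+c$ for every $\xi$.

Moreover, $\|G\|_k$ is at most a constant times the largest of the $|G\xi|$, taken over the finitely many coordinate elements $\xi$. Applying (17) to each of them, we obtain for $q>0$

$$
q\lambda^{(k)}\le\Lambda^{(k)}(q)\le q\lambda^{(k)}+2Nr^2q^2\left(\lambda^{(k)}+\frac{k\gamma}{2}\right). \tag{20}
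$$

The left inequality is Jensen's. For $k=N$, $\gamma=0$ and a symmetric Hessian, (20) concerns the sum of the non-negative exponents, the quantity that enters Pesin's formula for the Kolmogorov entropy.

For $k=1$ and $q=2$, Eq. (20) becomes

$$
\boxed{\ \frac{\Lambda(2)-4N\gamma}{8N+2}\le\lambda\le\frac{\Lambda(2)}2 .\ } \tag{21}
$$

The matrix ${\cal C}=\langle XX^T\rangle$ obeys the closed equation

$$
\dot{\cal C}=J_0{\cal C}+{\cal C}J_0^T+\sum_\alpha Y_\alpha{\cal C}Y_\alpha^T . \tag{22}
$$

For constant $M_0$, $\Lambda(2)$ is the largest real part of an eigenvalue of this linear map on symmetric matrices. Thus one eigenvalue problem of size $N(2N+1)$ determines $\lambda+\gamma/2$ to within a factor $4N+1$. In particular, $\Lambda(2)>4N\gamma$ implies $\lambda>0$.

We add three comments.

*Noise cannot remove an instability of the undamped system.* Let $\lambda_0$ be the exponent of Eq. (1) with the same $M_0(t)$ and with all $B_\alpha=0$. The noiseless propagator is $\langle\Phi\rangle$, so $\lambda_0\le\Lambda(1)$. Equation (20) gives

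$$
\lambda+\frac\gamma2\ge\frac{\lambda_0+\gamma/2}{2N+1} \tag{23}
$$

for noise of any strength. By contrast, strong rotational noise can bring the top exponent arbitrarily close to the mean of all the exponents [18].

*Coloured noise may be added.* Replace $\dot W_\alpha$ by $\dot W_\alpha+h_\alpha$. Here $h$ is an independent, centred, continuous Gaussian process whose covariance operator on $L^2[0,t]$ has norm at most $K$. For fixed $h$, Eq. (17) applies with $A+\sum_\alpha h_\alpha Y_\alpha$ in place of $A$.

Let $\varphi(h)$ be the mean of $\sigma_t(\xi)$ over $W$. By the Cameron-Martin formula, its derivative in a direction $\delta h$ is the covariance of $\sigma_t$ with $\sum_\alpha\int\delta h_\alpha\,dW_\alpha$. Hence $\|\nabla\varphi\|^2\le\operatorname{Var}_W\sigma_t$. The Gaussian Poincaré inequality [19] states that $\operatorname{Var}_h\varphi\le K\langle\|\nabla\varphi\|^2\rangle_h$. Adding the two contributions to the variance gives

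$$
\operatorname{Var}\sigma_t(\xi)\le4Nr^2(1+K)\langle\bar\sigma_t\rangle_h . \tag{24}
$$

*The mechanical form of the noise matters.* Take $n=2$, $A=0$ and the Stratonovich noise matrix $Y=\operatorname{diag}(1,-1)$, which violates (4). Then $\sigma_t(e_1)=W(t)$ has variance $t$, whereas $\bar\sigma_t\le\langle|W(t)|\rangle\le\sqrt t$. No bound of the form (17) is possible.

## V. Examples and optimality

Throughout this section $k=1$.

### A. The driven double well

Reference [1] considers $V=aq^4-bq^2+\epsilon q\cos\Omega t$ and treats $-12aq^2$ as noise. Keeping the Markovian diffusion term ${\cal D}_{22}={\cal D}x^2$ of that work gives

$$
\ddot x+\gamma\dot x=\big[\omega^2+\sqrt{2{\cal D}}\,\dot W\big]x ,
$$

where $\omega^2$ is the renormalized drift coefficient and ${\cal D}>0$.

Put $\kappa=\omega^2+\gamma^2/4$ and $z=e^{\gamma t/2}x$. The three second moments of $(z,\dot z)$ grow at the rate $\mu=\Lambda(2)+\gamma$, which is the unique positive root of

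$$
\mu^3-4\kappa\mu=4{\cal D}.
$$

With $\ell=\lambda+\gamma/2$, Eq. (21) says that $2\ell\le\mu\le10\ell$. Equivalently,

$$
2\ell(\ell^2-\kappa)\le{\cal D}\le10\ell(25\ell^2-\kappa). \tag{25}
$$

This connects the diffusion coefficient, the drift and the first stochastic parameter. It takes the place of Eq. (51) of Ref. [1] and contains no higher cumulants.

The case $N=1$ is exactly solvable and provides a check [20]. At $\kappa=0$ the known value $\ell\simeq0.3645\,{\cal D}^{1/3}$ gives $\mu/\ell\simeq4.4$. At weak noise $\mu/\ell$ tends to $4$ for $\kappa<0$ and to $2$ for $\kappa>0$.

By the second remark of Sec. II, the driven double well in a random potential needs no such closure. There (17), (21) and (23) hold conditionally on each trajectory, with $M_0=2b-12aq(t)^2$.

### B. Sharpness of the variance bounds

Take constant coefficients and let $t\to0$. Put $\Sigma=\sum_\alpha\operatorname{tr}Y_\alpha Y_\alpha^T>0$. On the unit sphere, (4) gives

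$$
\partial_Y\ln|\xi|=\xi\cdot Y\xi,\qquad
\partial_Y^2\ln|\xi|=|Y\xi|^2-2(\xi\cdot Y\xi)^2 .
$$

The spherical averages of $|Y\xi|^2$ and $(\xi\cdot Y\xi)^2$ are $\operatorname{tr}YY^T/n$ and $\operatorname{tr}YY^T/[n(n+2)]$. Up to terms of order $t^2$, therefore,

$$
\bar\sigma_t=\chi_t=\frac{\Sigma\,t}{2(n+2)},\qquad V_t=\frac{\Sigma\,t}{n(n+2)} .
$$

The lower bound in (19) is saturated in this limit for every $N$.

Next take a single noise with $B=e_1e_1^T$, and $\xi=(e_1,e_1)/\sqrt2$. Then $\operatorname{Var}\sigma_t(\xi)\simeq t/4$ and $\bar\sigma_t\simeq t/[4(N+1)]$. The constant $4N$ in (17) cannot be replaced by anything smaller than $N+1$.

### C. A kicked chain

The factor of order $N$ is also necessary at long times. Take $\gamma=0$ and alternate unit free flights with kicks. Let $K$ be the discrete Laplacian on $N$ sites with fixed ends, and let $B=\beta e_1e_1^T$. The displacements obey

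$$
x_{j+1}(i)+x_{j-1}(i)=x_j(i+1)+x_j(i-1)+\beta g_j\,\delta_{i1}\,x_j(1),
$$

where $x_j(0)=x_j(N+1)=0$ and the $g_j$ are independent standard Gaussians.

The free modes have frequencies $\vartheta_l=\pi l/(N+1)$, so all free motions have period $L=2N+2$. The response of the first site to an impulse applied there is

$$
R(j)=\frac2{N+1}\sum_{l=1}^N\sin\vartheta_l\,\sin j\vartheta_l .
$$

It equals $\pm1$ for $j\equiv\pm1\pmod L$ and vanishes otherwise. Thus $w_j=x_j(1)$ satisfies

$$
w_j=w_j^0+\beta\sum_{1\le i<j}R(j-i)\,g_iw_i , \tag{26}
$$

where $w_j^0$ is bounded and nonrandom, and $w_i$ is independent of $g_i$.

The terms of (26) are orthogonal. Hence $\langle w_j^2\rangle\ge\beta^2\langle w_{j-1}^2\rangle$, and $\Lambda(2)\ge2\ln\beta$ per step.

For the first moment, the triangle inequality gives

$$
\langle|w_j|\rangle\le\text{const}+\beta\sqrt{2/\pi}\sum_{1\le i<j}|R(j-i)|\,\langle|w_i|\rangle .
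$$

Choose $\beta=6/5$ and $\rho=4/(L-1)$. Then

$$
\beta\sqrt{2/\pi}\sum_{j\ge1}|R(j)|e^{-\rho j}
\le\frac65\sqrt{\frac2\pi}\;\frac{1+e^{-4}}{1-e^{-4}}<1 .
$$

Induction shows that $\langle|w_j|\rangle\le\text{const}\times e^{\rho j}$ for any initial data. The whole state is a sum of freely propagated impulses, and the free propagator is bounded, so the state obeys the same estimate. Hence $\lambda\le\Lambda(1)\le4/(2N+1)$.

Since $2\ln(6/5)>4/11$, this chain has

$$
\Lambda(2)>\frac{2N+1}{11}\,\lambda . \tag{27}
$$

For the class (3), (4), the best constant in $\Lambda(2)\le C_N\lambda$ therefore lies between $(2N+1)/11$ and $8N+2$.

## VI. Conclusions

We have related the drift and the diffusion of the stretching by working with the distribution of tangent directions. This distribution is normalizable at all times, and its Fisher information is limited by the mean stretching. Our conclusions are as follows.

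(i) For any time-dependent Hessian with added white noise, the mean stretching bounds the variance and the whole generating function, Eq. (17). Together with the response bound this gives the two-sided relation (19). The lower bound is sharp, and the constant in (17) is optimal to within a factor of four for $k=1$.

(ii) The mean square separation determines $\lambda+\gamma/2$ up to a factor $4N+1$, Eq. (21). This gives a rigorous error bound for second-moment estimates of the Lyapunov exponent in the white-noise model. The order $N$ cannot be improved.

The relations are inequalities because the ratio $V_t/\bar\sigma_t$ is not universal. It vanishes without noise and tends to $1/N$ at short times with noise. We have not found the best numerical constants, nor the best dependence on $N$ for the variance at long times. For a deterministic system away from the white-noise limit, our results make no claim about fluctuations between different trajectories.

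## Appendix A: Proof of the inequality (15)

Let $f>0$ be continuously differentiable on the line, with $Z=\int f\,dx$ and ${\cal I}=\int f'^2/f\,dx$ finite. Put $h=\sqrt f$, and use the Fourier transform $\hat h(\omega)=\int he^{-i\omega x}dx$. For every $\nu>0$, Parseval's identity gives

$$
\int(\nu^2+\omega^2)|\hat h|^2d\omega=2\pi\left(\nu^2Z+\frac{\cal I}4\right). \tag{A1}
$$

It follows that $\hat h$ and $\hat f$ are integrable and that $f$ is bounded. Since $f=h^2$ with $h$ real,

$$
\int_0^\infty\hat f\,d\omega=\frac1{2\pi}\iint_{\omega>\omega'}\hat h(\omega)\,\overline{\hat h(\omega')}\,d\omega\,d\omega' .
$$

Define

$$
\Psi(\omega)=\int_{-\infty}^\omega\hat h\,d\omega'-\frac12\int_{-\infty}^\infty\hat h\,d\omega' ,
$$

so that $\Psi(\infty)=-\Psi(-\infty)$. The double integral equals $\int\Psi'\overline\Psi\,d\omega+2|\Psi(\infty)|^2$, and the last term is real.

Substitute $\omega=\nu\tan\phi$. Then $\Psi$ is antiperiodic on $[-\pi/2,\pi/2]$, and by (A1) its derivative is square integrable. It has an expansion $\sum_jc_je^{ij\phi}$ over odd integers $j$. As in Wirtinger's inequality,

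$$
\left|\operatorname{Im}\int\frac{d\Psi}{d\phi}\,\overline\Psi\,d\phi\right|
=\pi\Big|\sum_jj|c_j|^2\Big|\le\pi\sum_jj^2|c_j|^2
=\int\left|\frac{d\Psi}{d\phi}\right|^2d\phi
=\int\frac{\nu^2+\omega^2}{\nu}\,|\hat h|^2d\omega .
$$

By (A1), $|\operatorname{Im}\int_0^\infty\hat f\,d\omega|\le\nu Z+{\cal I}/(4\nu)$. Minimizing over $\nu$, and applying the result to translates of $f$, we obtain

$$
\left|\operatorname{Im}\int_0^\infty\hat f(\omega)e^{i\omega b}\,d\omega\right|\le\sqrt{Z{\cal I}}\qquad\text{for all real }b. \tag{A2}
$$

Now let $a=a_1+ia_2$ with $a_2\ne0$, and put

$$
F(y)=\int f(x)\ln\frac{|x+y-a|}{|x-a|}\,dx .
$$

Using $\int_0^\infty e^{-|a_2|\omega}\sin(\omega s)\,d\omega=s/(s^2+a_2^2)$, we find

$$
F'(y)=-\operatorname{Im}\int_0^\infty e^{-|a_2|\omega}\hat f(\omega)\,e^{i\omega(a_1-y)}\,d\omega .
$$

The factor $e^{-|a_2|\omega}$ is the average of $e^{i\omega b}$ over a Cauchy distribution of $b$. Hence (A2) gives $|F'|\le\sqrt{Z{\cal I}}$. Since $F(0)=0$, this proves (15) for non-real $a$.

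For real $a$, let $a_2\to0$. The absolute value of the logarithm is largest at $a_2=0$. There it is locally integrable and bounded at infinity, so it is integrable against the bounded integrable function $f$. Dominated convergence completes the proof.
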